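# Dualizability of $\mathbb E_n$-algebras in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathbb E_n$-algebras in a symmetric monoidal $(\infty,d)$-category are the objects of a Morita $(\infty,n+d)$-category. Bustillo Vazquez and Scheimbauer–Steffens–Stewart characterized its $(n+1)$-dualizable objects, proving a conjecture of Lurie. We characterize the $N$-dualizable objects for every $N>n$, and hence the fully dualizable ones. We also show that about three quarters of the equivalences required by the known invertibility criterion are redundant, whereas Lurie's dualizability conditions are logically independent.

## 1. Introduction

### 1.1. Known results

Fix $n\ge1$ and a presentably symmetric monoidal $(\infty,d)$-category $\mathcal C$. The $\mathbb E_n$-algebras in $\mathcal C$ are the objects of a symmetric monoidal $(\infty,n+d)$-category $\mathrm{Mor}_n(\mathcal C)$ [JFS, SSS]. Every object is $n$-dualizable [GS]. Full dualizability means $(n+d)$-dualizability.

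For an $\mathbb E_n$-algebra $A$ and $0\le k\le n$, put
$$B_k=\int_{S^{k-1}\times\mathbb R^{n-k+1}}A,\qquad Z_k(A)=\mathrm{End}_{B_k}(A).$$
The two parts of the boundary of $D^k\times D^{n-k}$ give commuting actions of $B_k$ and $B_{n-k}$ on $A$. These define algebra maps
$$\theta_k\colon B_k\longrightarrow Z_{n-k}(A).$$
*Lurie's condition* $(L_k)$ says that $A$ is dualizable as a $B_k$-module.

**Theorem** (Bustillo Vazquez [BV]; Scheimbauer–Steffens–Stewart [SSS]). *The algebra $A$ is $(n+1)$-dualizable if and only if $(L_0),\dots,(L_n)$ hold. It is invertible if and only if, in addition, $\theta_0,\dots,\theta_n$ are equivalences.*

The first statement was conjectured by Lurie [L, Remark 4.1.27]. The second was conjectured by Brochier–Jordan–Safronov–Snyder [BJSS], who proved both for $n=2$. Both [BV] and [SSS] also give versions for morphisms, again in dimension $n+1$.

This theorem sees only the underlying $(\infty,1)$-category of $\mathcal C$. It does not decide full dualizability when $d\ge2$, for example for $\mathbb E_n$-monoidal linear categories. To our knowledge, criteria beyond dimension $n+1$ for non-invertible algebras were available only for special classes. The main ones are finite tensor categories [DSPS] and finite braided tensor categories [BJS, Dec, DS].

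### 1.2. New results

We use the following terminology; for $r=0$ the first two conditions are empty.

* A cell is *$r$-times right adjointable* if it has a right adjoint and the unit and counit are $(r-1)$-times right adjointable.
* A cell is *$r$-adjointable* if it has both adjoints and all four units and counits are $(r-1)$-adjointable.
* An object is *$N$-dualizable* if it has a dual and the evaluation and coevaluation are $(N-1)$-adjointable.

Regard $\theta_k$ as a 1-morphism in the $(\infty,d)$-category of $B_k$-bimodules. When $(L_0)$ holds, let
$$\theta_{n+1}\colon A^\vee\otimes_{B_n}A\longrightarrow \mathbf 1$$
be the evaluation, a 1-morphism of $\mathcal C$.

**Theorem A.** *For every $m\ge0$ the following are equivalent.*

(a) *$A$ is $(n+1+m)$-dualizable in $\mathrm{Mor}_n(\mathcal C)$.*

(b) *$(L_0),\dots,(L_n)$ hold, and $\theta_0,\dots,\theta_{n+1}$ are $m$-times right adjointable.*

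(c) *$(L_0),\dots,(L_n)$ hold, and $\theta_k$ is $m$-adjointable for $0\le k\le (n+1)/2$.*

*For $m\ge1$, a bimodule map is $m$-times right adjointable exactly when its underlying morphism in $\mathcal C$ is, and its right adjoint satisfies the projection formula for both actions.*

The case $m=0$ is the main theorem of [SSS]. The case $m=d-1$ characterizes full dualizability. At $m=d$ the adjointability conditions become invertibility.

**Theorem B.** *Let $A$ be $(n+1+m)$-dualizable, with $m\ge0$.*

1. *$\theta_k$ is an equivalence if and only if $\theta_{n+1-k}$ is.*
2. *If $n+m\ge2$, then $A$ is invertible if and only if $\theta_k$ is an equivalence for every multiple $k$ of $m+2$ with $0\le k\le \frac{n+m}2+1$.*

Three special cases are worth stating.

* For $m=0$ and $n\geq 2$, only $\lfloor (n+6)/4\rfloor$ maps need checking, instead of $n+1$.
* A 3-dualizable $\mathbb E_2$-algebra is factorizable ($\theta_1$ is invertible) if and only if it is cofactorizable ($\theta_2$ is invertible). For finite braided tensor categories this is in [BJSS].
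* For $n\ge2$, a $2n$-dualizable $\mathbb E_n$-algebra is invertible if and only if $\mathbf 1\to Z_n(A)$ is an equivalence. For $n=2$, an example of Scheimbauer–Van Dyke [SVD] shows that 3-dualizability would not suffice.

The hypothesis $n+m\ge2$ is needed. In the derived category of a field, the upper triangular $2\times2$ matrices form a smooth and proper algebra for which $\theta_0$ is invertible and $\theta_1$ is not. We do not claim that the list in Theorem B is always minimal.

Next we show that Lurie's list cannot be shortened, and that for $m=1$ no $\theta_k$ can be omitted from Theorem A(b). For a presentably symmetric monoidal $(\infty,1)$-category $\mathcal V$, let $\mathrm{Pr}_{\mathcal V}$ be the $(\infty,2)$-category of presentable $\mathcal V$-module categories.

**Theorem C.**

1. *For every set $S$ of nonnegative integers, there is a commutative algebra in some $\mathcal V$ for which $(L_k)$ fails exactly when $k\in S$.*
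2. *For every $S\subset\{0,\dots,n+1\}$, there is an $(n+1)$-dualizable $\mathbb E_n$-algebra in some $\mathrm{Pr}_{\mathcal V}$ for which $\theta_k$ fails to have a right adjoint exactly when $k\in S$.*

Theorem A becomes concrete for rigid categories. An object $x$ of a $\mathcal V$-module category is *atomic* if the $\mathcal V$-valued functor $\underline{\mathrm{Hom}}(x,-)$ preserves colimits and $\mathcal V$-tensors. Call an algebra in $\mathrm{Pr}_{\mathcal V}$ *rigidly generated* if its unit is atomic and it is generated, under colimits and $\mathcal V$-tensors, by a set of objects having both duals.

**Corollary D.** *A rigidly generated $\mathbb E_n$-algebra $A$ in $\mathrm{Pr}_{\mathcal V}$ is fully, that is $(n+2)$-, dualizable if and only if $\underline{\mathrm{Hom}}(x,y)$ is dualizable for all generators $x,y$ and the units of $Z_0(A),\dots,Z_n(A)$ are atomic.*

For stable categories linear over a commutative ring spectrum, this says that $A$ is smooth and proper and that $Z_1(A),\dots,Z_n(A)$ have compact units.

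### 1.3. Inputs and credit

We use the Morita category of [SSS] only through the facts (M1)–(M3) in §3. Its construction uses two propositions whose proofs [SSS] defer to a sequel: additivity, and the identification of composition with the relative tensor product. Our statements about $\mathrm{Mor}_n$ therefore rest on the same foundations as the theorem they extend. Sections 2 and 5 are independent of [SSS]. We never use the cobordism hypothesis.

Grouping adjunction data by Morse index follows Lurie's index filtration [L, §3.4]. Related computations with mates appear in [BJSS, Hai]. Theorem B was suggested by a theorem of Freed–Teleman: an oriented fully extended $N$-dimensional field theory is invertible if its value on some $S^k$ with $2k\le N$ is invertible. See [SP] for this and for related handle arguments. Our argument needs no orientation.

## 2. Handles of a dualizable object

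In this section $\mathcal E$ is any symmetric monoidal higher category.

A cell of $\mathcal E$ is a 1-morphism in an iterated hom category, which we call its *ambient category*. An object is regarded as a 1-morphism in the delooping of $\mathcal E$. Adjunctions are taken in the homotopy bicategory of the ambient category. Juxtaposition denotes composition of 1-morphisms and whiskering, and $\circ$ denotes vertical composition of 2-morphisms. An adjunction $f\dashv g$ induces the usual mate equivalences of higher categories
$$\mathrm{Hom}(fa,b)\simeq\mathrm{Hom}(a,gb),\qquad \mathrm{Hom}(ag,b)\simeq \mathrm{Hom}(a,bf).$$

Two cells are *equivalent* if they lie in the same component of the space of cells, so sources and targets may move. They are *congruent* if an equivalence of their ambient categories carries one to an arrow equivalent to the other. Equivalent cells are congruent. Congruence preserves all the adjointability conditions above and the existence of left or right inverses. Congruent cells with right adjoints have congruent units and congruent counits.

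Fix a dualizable object $X$. We define its *handles*, whose *types* are words in $\{0,1\}$.

* The handles of empty type are the objects equivalent to $X$ or $X^\vee$.
* If $f$ is a handle of type $w$ and $f\dashv g$, then a cell equivalent to the unit is a handle of type $w0$, and a cell equivalent to the counit is a handle of type $w1$.

An *$\ell$-handle* is one whose type has length $\ell$; it is an $\ell$-cell. Its *index* is the number of 1's in its type. Write $\bar w$ for $w$ with 0 and 1 interchanged. All handles of a given nonempty type are equivalent, by the uniqueness of adjoints and, in length one, the symmetry of $\mathcal E$.

**Lemma 2.1** (cf. [L, Remark 3.4.22]). *Let $f\dashv g$ have unit $\eta$ and counit $\varepsilon$. If $\eta,\varepsilon$ have right adjoints, then $g\dashv f$ with unit $\varepsilon^R$ and counit $\eta^R$. The same holds with left adjoints.*

*Proof.* Pass to adjoints in the two triangle identities. ∎

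The last assertion of the next lemma is due to Araújo [Ara].

**Lemma 2.2.** *Suppose that every $\ell$-handle with $\ell<N$ has a right adjoint. Then every handle whose type $w$ has length less than $N$ has both adjoints, and they are handles of type $\bar w$. Consequently, this hypothesis is equivalent to $N$-dualizability of $X$.*

*Proof.* For right adjoints, induct on the length of $w$. The empty word is clear. Let $\eta,\varepsilon$ be handles of dimension less than $N$ coming from $f\dashv g$, where $f$ has type $w$. By induction $g$ has type $\bar w$. By Lemma 2.1, $\eta^R$ and $\varepsilon^R$ have types $\bar w1$ and $\bar w0$, as required.

Thus some handle of type $w$ is the right adjoint of a handle of type $\bar w$, and hence every handle of type $w$ is. This gives the left adjoints. The units and counits of all these adjunctions are again handles, so $X$ is $N$-dualizable. The converse is immediate. ∎

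In particular, all iterated left and right adjoints exist, so our definition of $N$-dualizability agrees with that of [L].

**Lemma 2.3** (exchange). *If $X$ is $N$-dualizable, any two $N$-handles of the same index are congruent.*

*Proof.* Congruence passes to units and counits, so it suffices to compare the types $w01$ and $w10$. Let $f\colon x\to y$ have type $w$, and let $f\dashv g$ have unit $\eta$ and counit $\varepsilon$. We must compare the counit $c$ of $\eta\dashv\eta^R$ with the unit $u$ of $\varepsilon\dashv\varepsilon^R$. These are arrows of $\mathrm{End}(gf)$ and $\mathrm{End}(fg)$ respectively.

Put $P=\varepsilon f\colon fgf\to f$ and $Q=f\eta\colon f\to fgf$. Then $P$ has right adjoint $\varepsilon^Rf$ with unit $u_P=uf$, and $Q$ has right adjoint $f\eta^R$ with counit $c_Q=fc$. The adjunction $f\dashv g$ and the adjunction $g\dashv f$ of Lemma 2.1 give equivalences
$$\mathrm{End}(gf)\xrightarrow{\ \Phi\ }\mathrm{Hom}(fgf,f)\xleftarrow{\ \Psi\ }\mathrm{End}(fg),$$
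$$\Phi(\alpha)=P\circ(f\alpha),\qquad\Psi(\beta)=Q^R\circ(\beta f).$$

Now work in the homotopy bicategory of $\mathrm{Hom}(x,y)$, where $P$ and $Q$ are 1-morphisms. There $\Phi(c)=Pc_Q$ and $\Psi(u)=Q^Ru_P$. The composite $E=PQ$ is isomorphic to the identity, by a triangle identity for $f\dashv g$. Hence so is $E^R=Q^RP^R$, and the unit $u_E=(Q^Ru_PQ)\circ u_Q$ is invertible. The interchange law and a triangle identity for $Q$ give
$$(E^RPc_Q)\circ(u_EQ^R)=(Q^Ru_P)\circ(Q^Rc_Q)\circ(u_QQ^R)=Q^Ru_P .$$
So $\Phi(c)$ and $\Psi(u)$ are equivalent arrows. ∎

**Lemma 2.4** (transposition). *Let $f^L\dashv f\dashv f^R$. The unit $1\to f^Rf$ is invertible, or $r$-adjointable, if and only if the counit $f^Lf\to1$ is. The same holds for the counit $ff^R\to1$ and the unit $1\to ff^L$.*

*Proof.* Let $x$ be the source of $f$. If $K\in\mathrm{End}(x)$ has a left adjoint, then $K^L$ corepresents $Z\mapsto\mathrm{Hom}(1,KZ)$. By the enriched Yoneda lemma, $K\mapsto K^L$ is a contravariant functor from the full subcategory of right adjoints in $\mathrm{End}(x)$ to the full subcategory of left adjoints. It is an equivalence, since
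$$\mathrm{Hom}(K'^L,K^L)\simeq\mathrm{Hom}(1,K'K^L)\simeq\mathrm{Hom}(K,K').$$
By a triangle identity, it sends the unit $1\to f^Rf$ to the counit $(f^Rf)^L=f^Lf\to1$.

Invertibility and $r$-adjointability are unaffected by passing to a full subcategory or by reversing 1-morphisms. This proves the first statement. The second is dual. ∎

**Proposition 2.5.** *Let $X$ be $N$-dualizable, with $N\ge1$. Choose an $N$-handle $h_j$ of each index $j=0,\dots,N$.*

1. *$h_j$ is invertible, or $r$-adjointable, if and only if $h_{N-j}$ is.*
2. *$X$ is $(N+m)$-dualizable if and only if every $h_j$ is $m$-times right adjointable. This holds if and only if $h_j$ is $m$-adjointable for all $j\le N/2$.*
3. *$X$ is invertible if and only if every $h_j$ is invertible.*

*Proof.* By Lemma 2.3, the choices of the $h_j$ do not matter.

(1) By symmetry we may assume $j<N$. Let $f$ be an $(N-1)$-handle of type $w$ and index $j$. The unit of $f\dashv f^R$ has index $j$. By Lemma 2.2, the counit of $f^L\dashv f$ has type $\bar w1$, of index $N-j$. Apply Lemma 2.4.

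(2) The first condition implies the third by definition. The third implies the second by (1). The second implies that all handles of dimension less than $N+m$ have right adjoints, and Lemma 2.2 then gives the first.

(3) A cell with a right adjoint is invertible exactly when the unit and counit are. Apply this $N$ times. ∎

**Proposition 2.6** (no isolated gaps). *In this situation, suppose that $N\ge3$ and $0<j<N$. If $h_{j-1}$ and $h_{j+1}$ are invertible, then so is $h_j$.*

*Proof.* Choose an $(N-2)$-handle $f\colon x\to y$ of index $j-1$. Let $f\dashv g$ have unit $\eta$ and counit $\varepsilon$. By hypothesis, the unit of $\eta\dashv\eta^R$ and the counit of $\varepsilon\dashv\varepsilon^R$ are invertible. With Lemma 2.4, this gives the following equations in the homotopy bicategory ambient to $f$:
$$\eta^R\circ\eta=\eta^L\circ\eta=\mathrm{id},\qquad \varepsilon\circ\varepsilon^R=\varepsilon\circ\varepsilon^L=\mathrm{id}.\tag{1}$$

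*Step 1: $\eta^R\simeq\eta^L$ and $\varepsilon^R\simeq\varepsilon^L$.* By Lemma 2.1, both $(\varepsilon^R,\eta^R)$ and $(\varepsilon^L,\eta^L)$ exhibit $g\dashv f$. So there is an automorphism $s$ of $f$ with
$$\eta^R=\eta^L\circ(gs),\qquad \varepsilon^R=(s^{-1}g)\circ\varepsilon^L .$$
We show that $s=\mathrm{id}$. Since $N\ge3$, we may take $f$ itself to be the unit or the counit of an adjunction $a\dashv b$.

Suppose that $f$ is the counit, so $x=ab$. The mate equivalence $\mathrm{End}(b)\to\mathrm{Hom}(x,y)$ factors through $\mathrm{End}(x)$, with $1_b\mapsto1_x\mapsto f$. Hence $s=f\lambda$ for an endomorphism $\lambda$ of $1_x$. By interchange and (1),
$$\mathrm{id}=\eta^R\circ\eta=\eta^L\circ(gf\lambda)\circ\eta=\eta^L\circ\eta\circ\lambda=\lambda .$$

Suppose instead that $f$ is the unit, so $y=ba$. The mate equivalence $\mathrm{End}(a)\to\mathrm{Hom}(x,y)$ factors through $\mathrm{End}(y)$. Hence $s^{-1}=\lambda f$ for an endomorphism $\lambda$ of $1_y$, and
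$$\mathrm{id}=\varepsilon\circ\varepsilon^R=\varepsilon\circ(\lambda fg)\circ\varepsilon^L=\varepsilon\circ\varepsilon^L\circ\lambda=\lambda.$$
In both cases $s=\mathrm{id}$.

*Step 2.* In any bicategory, let $p\dashv q$ have unit $u$ and counit $c$, and let $q\dashv p$ have unit $u'$ and counit $c'$.

If $u$ is invertible, so is $c'$, by Lemma 2.4. The triangle identities show that $cp$ and $qu'$ are invertible. Hence $u'\circ c=(cpq)\circ(pqu')$ is invertible, and $c$ has a left inverse.

If $c$ is invertible, so is $u'$. The same argument with $p$ and $q$ interchanged shows that $u\circ c'$ is invertible, and $u$ has a right inverse.

By Step 1 this applies to $p=\eta$ and to $p=\varepsilon$. So the counit of $\eta\dashv\eta^R$ has a left inverse, and the unit of $\varepsilon\dashv\varepsilon^R$ has a right inverse. Both are congruent to $h_j$, which is therefore invertible. ∎

## 3. Adjoints above dimension $n$

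### 3.1. What we use about the Morita category

"Presentably symmetric monoidal" means that $\mathcal C$ is a commutative algebra in $\mathrm{Cat}_{(\infty,d-1)}$-modules in $\mathrm{Pr}^L$. We also allow $\mathcal C=\mathrm{Pr}_{\mathcal V}$, as the filtered union of the presentable categories $\mathrm{Mod}_{\mathcal V}(\mathrm{Pr}^L_\kappa)$ for large regular $\kappa$. Each of our conditions involves finitely many cells, so it holds in the union exactly when it holds at some stage.

For a small higher category $\Theta$, let $\mathcal C^\Theta$ be the symmetric monoidal $(\infty,1)$-category of functors $\Theta\to\mathcal C$ and strong natural transformations. The algebras over an $\infty$-operad $\mathcal P$ form an $(\infty,d)$-category, determined by
$$\mathrm{Map}(\Theta,\mathrm{Alg}_{\mathcal P}(\mathcal C))=\mathrm{Alg}_{\mathcal P}(\mathcal C^\Theta)^{\simeq}.\tag{2}$$
As in [SSS, §1.5], $\mathrm{Mor}_n(\mathcal C)$ is built from these categories of algebras by the strong version of [JFS, §8], followed by univalent completion. Completion does not affect the existence of adjoints.

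Let $\mathcal O$ be the operad of pointless disks in $\mathbb R^n$, stratified by the coordinate hyperplanes with the origin marked [SSS, §2.3]. Its colors are the strata $c\in\{-,0,+\}^n$. An operation $(c_1,\dots,c_r)\to c$ is a configuration of distinct points in the open star of $c$, with the $i$-th point in the stratum $c_i$. An operation with output $\mathbf 0=(0,\dots,0)$ must have exactly one input $\mathbf 0$. Other operations have none.

We quote three facts.

**(M1)** [SSS, §2.4]. An $n$-cell is an $\mathcal O$-algebra whose faces in direction $i$ are degenerate in all later directions. In particular:

> (G) Suppose $c\ne\mathbf 0$ has last entry $0$, and let $c^+$ be $c$ with that entry changed to $+$. Then the unary operation $c^+\to c$ acts by an equivalence.

For parallel $(n-1)$-cells $X,Y$, the $(\infty,d)$-category $\mathrm{Hom}(X,Y)$ is a fiber of the functor restricting $\mathcal O$-algebras to their boundary data. Its cells of positive dimension are identities on all colors $c\ne\mathbf0$.

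**(M2)** [SSS, §2.4.7]. Pushing forward along the last coordinate sends an $n$-cell to its *underlying bimodule*. This defines a functor $\pi$ from the $(\infty,2)$-category ambient to the $n$-cell to the $(\infty,2)$-category of algebras and bimodules. On hom categories it is restriction along the map from the bimodule operad to $\mathcal O$ with colors $(0,\dots,0,\pm)$ and $\mathbf 0$. By (2), this restriction is a functor of $(\infty,d)$-categories
$$\pi\colon \mathrm{Hom}(X,Y)\longrightarrow{}_{\pi X}\mathrm{BMod}_{\pi Y}(\mathcal C).\tag{3}$$

**(M3)** [SSS, Theorem A, §§1.5, 3.3 and 3.5]. The algebra $A$ is $(n+1)$-dualizable exactly when $(L_0),\dots,(L_n)$ hold. For each $0\le k\le n$, it has an $n$-handle $f_k$ of index $k$ whose underlying bimodule is $A$, with its canonical $(B_k,B_{n-k}^{\mathrm{op}})$-bimodule structure.

### 3.2. Lifting higher adjoints

Let $C_j$ be the walking $j$-cell and $\mathrm{Adj}_j$ the walking adjunction of $j$-cells. By Riehl–Verity [RV, §4.4] (see [BV, §2] for $j>1$), the map
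$$\mathrm{Map}(\mathrm{Adj}_j,\mathcal D)\to\mathrm{Map}(C_j,\mathcal D)$$
is the inclusion of the components of cells having a right adjoint. Consequently:

> (†) A cell in a limit of higher categories has a right adjoint if and only if all its projections do.

The next lemma is a form of Kelly's doctrinal adjunction [Kel].

**Lemma 3.1.** *Let $\alpha$ be a $j$-cell of $\mathrm{Alg}_{\mathcal P}(\mathcal C)$.*

1. *If $j\ge2$, then $\alpha$ has a right adjoint if and only if every component $\alpha_c$ does.*
2. *If $j=1$, then $\alpha\colon M\to M'$ has a right adjoint if and only if every $\alpha_c$ does and, for every operation $\mu\colon(c_1,\dots,c_r)\to c$, the Beck–Chevalley map*
$$\mu_M\,\Big(\bigotimes_i\alpha_{c_i}^R\Big)\longrightarrow\alpha_c^R\,\mu_{M'}$$
*is invertible.*

*The analogous statements hold for left adjoints.*

*Proof.* First consider cells of $\mathrm{Fun}([1],\mathcal C)$. Its hom categories are pullbacks of hom categories of $\mathcal C$. So by (†), a $j$-cell with $j\ge2$ has a right adjoint exactly when its two components do.

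A 1-cell is a commutative square. It has a right adjoint exactly when its components do and its Beck–Chevalley map is invertible. Indeed, compatibility with the componentwise units and counits forces the square of right adjoints to be filled by this map. Conversely, if the map is invertible, the units and counits lift. The triangle composites are then componentwise invertible, hence invertible, which suffices for an adjunction.

Apply Riehl–Verity to $\mathrm{Fun}([r],\mathcal C)$ for all $r$. It follows that $\mathcal C^{\mathrm{Adj}_j}\to\mathcal C^{C_j}$ is the inclusion of a symmetric monoidal subcategory. Its objects are the $j$-cells with a right adjoint, and its morphisms were just described. By (2), $\alpha$ has a right adjoint exactly when the corresponding algebra in $\mathcal C^{C_j}$ sends every color and every operation into this subcategory. The case of left adjoints is the same. ∎

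The next proposition continues the lifting theorem of [SSS, §3.1], which concerns $n$-cells, to all higher cells.

**Proposition 3.2.** *A cell $\alpha$ of positive dimension in $\mathrm{Hom}(X,Y)$ is invertible, $r$-times right adjointable, or $r$-adjointable if and only if its image under (3) is.*

*Proof.* Invertibility is detected on components. For the other claims, induction on $r$ reduces us to showing that $\pi$ reflects the existence of right and left adjoints. We treat right adjoints; left adjoints are handled in the same way.

Suppose that $\pi\alpha$ has a right adjoint. By (†), it suffices to find a right adjoint of $\alpha$ in $\mathrm{Alg}_{\mathcal O}(\mathcal C)$. The component $\alpha_{\mathbf 0}$ has a right adjoint, and the other components are identities. If $\alpha$ has dimension at least two, Lemma 3.1 finishes the proof.

Let $\alpha$ have dimension one. Call an operation *good* if its Beck–Chevalley map is invertible. Good operations are closed under composition. Operations with output other than $\mathbf 0$ are good, since all components involved are identities.

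For $c\ne\mathbf0$, the space of operations $(c,\mathbf0)\to\mathbf0$ is the stratum $c$, which is contractible. Call this operation $\mu_c$. Given any operation with output $\mathbf 0$, move its points slightly along rays so that their sup norms are distinct. Nested cubes then exhibit it as a composite of operations $\mu_c$. So it suffices to show that each $\mu_c$ is good.

If $v\colon c\to c'$ is a unary operation with $c'\neq\mathbf 0$, contractibility gives $\mu_c\simeq\mu_{c'}(v,\mathrm{id})$. Thus $\mu_c$ is good if $\mu_{c'}$ is. The converse holds when $v$ acts by an equivalence on the source and target of $\alpha$.

The operations $\mu_{(0,\dots,0,\pm)}$ are good, by Lemma 3.1 applied to $\pi\alpha$. Every $c$ with nonzero last entry has a unary operation to one of these two colors, so $\mu_c$ is good. If $c\ne\mathbf0$ has last entry zero, then $\mu_{c^+}$ is good, and (G) shows that $\mu_c$ is good. ∎

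## 4. Proofs of Theorems A and B

By (M3), each of (a), (b), (c) implies both Lurie's conditions and $(n+1)$-dualizability. So assume these.

For $0\le k\le n$, let $h_k$ be the unit of $f_k\dashv f_k^R$. Let $h_{n+1}$ be the counit of $f_n\dashv f_n^R$. Then $h_k$ is an $(n+1)$-handle of index $k$ for $0\le k\le n+1$.

If a $(B,C)$-bimodule $M$ is dualizable over $C$, its right adjoint is $M^\vee=\mathrm{Hom}_C(M,C)$. The unit is the action map $B\to M\otimes_CM^\vee\simeq\mathrm{End}_C(M)$, and the counit is the evaluation $M^\vee\otimes_BM\to C$ [HA, §4.6.2]. The functor $\pi$ preserves adjunctions, so (M3) gives
$$\pi(h_k)\simeq\theta_k\qquad(0\le k\le n+1).\tag{4}$$

**Proof of Theorem A.** Apply Proposition 2.5(2) with $N=n+1$. By (4) and Proposition 3.2, its conditions on the $h_k$ are the conditions on the $\theta_k$ in (b) and (c).

The last assertion follows from (†) and Lemma 3.1 for the bimodule operad. The operations of that operad with module output are composites of the two actions, whose Beck–Chevalley conditions are the projection formulas. ∎

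**Proof of Theorem B.** Part (1) follows from Proposition 2.5(1), equation (4) and Proposition 3.2.

For (2), first note that the listed integers $k$ are at most $n$. This is clear if $m\le n-2$, and otherwise only $k=0$ is listed. Necessity follows from Proposition 2.5(3).

For sufficiency, put $N=n+1+m\ge3$. Let $I\subset\{0,\dots,N\}$ be the set of indices of invertible $N$-handles. If $\theta_k$ is an equivalence, then $h_k$ is invertible, and so are all its iterated units and counits. Hence $\{k,\dots,k+m\}\subset I$.

For consecutive listed values of $k$, these intervals are separated by a single integer, which lies in $I$ by Proposition 2.6. So $I\supset\{0,\dots,t\}$, where $t=k_0+m$ and $k_0$ is the largest listed value.

Maximality gives $k_0+m+2>\frac{n+m}2+1$, that is, $2t\ge N-2$. By Proposition 2.5(1), $I$ also contains $\{N-t,\dots,N\}$. At most one index remains, and Proposition 2.6 supplies it. Proposition 2.5(3) now shows that $A$ is invertible. ∎

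## 5. Independence of Lurie's conditions

We prove Theorem C(1). For a commutative algebra $A$, the algebra $B_i$ is the tensor $S^{i-1}\otimes A$ in commutative algebras [HA, Theorem 5.5.3.8]. It acts on $A$ through $S^{i-1}\to\mathrm{pt}$. So $(L_i)$ makes sense for all $i\ge0$, independently of $n$.

By taking products of categories, it suffices to treat $S=\{k\}$. We use cospans of finite spaces, a standard source of commutative Frobenius algebras (compare [BZ]), and weight them by the $k$-th Morse inequality.

**Step 1: weighted cospans.** Let $\mathcal F$ be the $\infty$-category of finite spaces. For a map $Y\to W$ in $\mathcal F$, put
$$\chi(W,Y)=\sum_{i=0}^k(-1)^{k-i}\dim H_i(W,Y;\mathbb Q).$$
For $Z\to W'\to W''$, the long exact sequence gives
$$\chi(W'',Z)=\chi(W'',W')+\chi(W',Z)-\operatorname{rank}\big(H_{k+1}(W'',W')\to H_k(W',Z)\big).\tag{5}$$

For $T\in\mathcal F$, the $\infty$-category $\mathrm{Cospan}(\mathcal F_{T/})$ is symmetric monoidal under $\sqcup_T$. Every object $P$ is self-dual [Hau], by the cospans
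$$\mathrm{ev}=(P\sqcup_TP\to P\leftarrow T),\qquad \mathrm{coev}=(T\to P\leftarrow P\sqcup_TP).$$
Let $\mathcal D_T\subset\mathrm{Cospan}(\mathcal F_{T/})\times B\mathbb Z$ have all objects, and the components of morphisms
$$(X\to W\leftarrow Y,\ a)\quad\text{with}\quad a\ge\chi(W,Y).$$
The integers $a$ add under composition and tensor product. By (5) and excision, $\mathcal D_T$ is a symmetric monoidal subcategory.

There is a symmetric monoidal functor $j_T\colon\mathcal F_{T/}\to\mathcal D_T$ sending $X\to Y$ to $(X\to Y=Y,\ 0)$. It preserves those geometric realizations of spaces under $T$ whose terms and colimit are finite; call these *finite realizations*. To see this, note that $\mathrm{Map}(j_TX,Y)$ maps to the space of allowed pairs $(Y\to W,a)$, which does not depend on $X$. The fibers are the spaces $\mathrm{Map}_{T/}(X,W)$. Since $\Delta$ is weakly contractible, totalizations over a constant base are computed fiberwise.

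**Step 2: the algebra.** Write $\mathcal D=\mathcal D_\emptyset$. Let $\mathcal V$ be the category of presheaves on $\mathcal D$ that send finite realizations to limits. These diagrams form a set closed under $-\sqcup Z$. So $\mathcal V$ is a presentable symmetric monoidal localization of presheaves with Day convolution [HA, Proposition 2.2.1.9].

By Step 1, representable presheaves lie in $\mathcal V$. Thus $\mathcal D$ is a full symmetric monoidal subcategory generating $\mathcal V$ under colimits, and $j\colon\mathcal F\to\mathcal V$ preserves finite realizations.

The functor $j$ lifts to commutative algebras and preserves finite coproducts there. It also preserves pushouts, because on both sides they are computed by bar constructions. Put $A=j(\mathrm{pt})$. Then $j(T)\simeq T\otimes A$ for every finite space $T$.

**Step 3: modules.** We construct a fully faithful symmetric monoidal functor
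$$G\colon\mathcal D_T\to\mathrm{Mod}_{jT}(\mathcal V),\qquad X\mapsto jX,$$
whose image generates under colimits.

The functor $F=T\sqcup-\colon\mathcal D\to\mathcal D_T$ is symmetric monoidal. Its right adjoint $U$ forgets the map from $T$. Indeed, composition with $j_T(T\sqcup Y\to Y)$ identifies cospans $X\to W\leftarrow Y$ with cospans $T\sqcup X\to W\leftarrow Y$ under $T$, and it leaves $\chi(W,Y)$ unchanged.

So $U$ is lax symmetric monoidal and induces a lax symmetric monoidal functor $G$ to modules over $U(T)=jT$. The counit of $F\dashv U$ comes from $\mathcal F_{T/}$, so the structure maps of $G$ are the canonical maps
$$jX\otimes_{jT}jY\to j(X\sqcup_TY).$$
These are equivalences by Step 2.

The map $\mathrm{Map}(X,Y)\to\mathrm{Map}(GX,GY)$ is an equivalence for $X=FX_0$, by adjunction. A general $X$ is the finite realization of its bar resolution $T^{\sqcup(\bullet+1)}\sqcup X$ by such objects. Both $j_T$ and $Gj_T$ preserve this realization. Hence $G$ is fully faithful. Its image generates because it contains the free modules on objects of $\mathcal D$.

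Now take $T=S^{i-1}$ and $P=\mathrm{pt}$, so that $P\sqcup_TP=S^i$. Condition $(L_i)$ says that $GP$ is dualizable. Put
$$e_i=\chi(\mathrm{pt},S^{i-1})=\begin{cases}(-1)^{k-i}&i\le k,\\0&i>k.\end{cases}$$
The least allowed weights of $\mathrm{ev}$ and $\mathrm{coev}$ are $e_i$ and $e_{i+1}$.

**Step 4: $(L_i)$ holds for $i\ne k$.** Here $e_i+e_{i+1}=0$. So $(\mathrm{ev},e_i)$ and $(\mathrm{coev},e_{i+1})$ satisfy the triangle identities in $\mathcal D_T$. Hence $GP$ is dualizable.

**Step 5: $(L_k)$ fails.** Let $i=k$. For any $P\to W$, the pair $(P,T)$ is a retract of $(W,T)$, because $P$ is a point. So the connecting map in (5) vanishes, and
$$\chi(W,T)=\chi(W,P)+1.$$
In $\mathrm{Cospan}(\mathcal F_{T/})\times B\mathbb Z$, the pairing $(\mathrm{ev},1)$ induces the equivalence of mapping spaces
$$(X\to W\leftarrow P,\ a)\longmapsto(X\sqcup_TP\to W\leftarrow T,\ a+1).$$
By the preceding equation, it restricts to an equivalence
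$$\mathrm{Map}_{\mathcal D_T}(X,P)\simeq\mathrm{Map}_{\mathcal D_T}(X\sqcup_TP,T).$$
By Step 3, $G(\mathrm{ev},1)$ therefore identifies $GP$ with the internal hom from $GP$ to the unit.

If $GP$ were dualizable, this pairing would be the evaluation of a duality. By full faithfulness, its coevaluation would lie in $\mathcal D_T$. By uniqueness of coevaluations in $\mathrm{Cospan}(\mathcal F_{T/})\times B\mathbb Z$, it would equal $(\mathrm{coev},-1)$. This is impossible, since $-1<e_{k+1}=0$. ∎

## 6. Rigidly generated categories

Call a morphism of $\mathrm{Pr}_{\mathcal V}$ *strongly continuous* if it has a right adjoint in $\mathrm{Pr}_{\mathcal V}$. We use the following standard facts; see [Ram] for (i) and (ii).

(i) Suppose $M$ is generated by atomic objects $x$. A morphism out of $M$ is strongly continuous exactly when it sends these generators to atomic objects. The category $M$ is dualizable, and its dual is generated by the atomic objects $\underline{\mathrm{Hom}}(x,-)$. A tensor product of two such categories is generated by the atomic objects $x\boxtimes y$.

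(ii) In a colimit along strongly continuous functors, the insertions are strongly continuous and their images generate.

(iii) An object with both duals in an algebra $B$ preserves atomic objects in every $B$-module. Its action commutes with the right adjoint of every $B$-linear functor. Both statements follow because its action is adjoint to the actions of its duals.

**Proof of Corollary D.**

*Each $B_k$ is rigidly generated.* Factorization homology is a colimit of tensor powers of $A$. The transition functors are strongly continuous by (i) and (iii). By (ii), the unit of $B_k$ is atomic, and $B_k$ is generated by configurations of disks labelled by generators of $A$.

Isotope such a configuration so that the disks have disjoint ranges in the radial coordinate, which defines the product of $B_k$. The corresponding object is then a product of images of generators under monoidal functors from $A$, or from its monoidal opposite, to $B_k$. So it has both duals.

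*Lurie's conditions hold.* (That rigidity implies $(n+1)$-dualizability is announced in [SSS, §1.2].) Condition $(L_0)$ follows from (i). For $k\ge1$, acting on the unit gives an essentially surjective $B_k$-linear functor $B_k\to A$. Its right adjoint is therefore conservative. By (i) and (iii), this right adjoint preserves colimits and is $B_k$-linear. Hence $A\simeq\mathrm{RMod}_R(B_k)$ for an algebra $R$ in $B_k$ [HA, Proposition 4.8.5.8]. This is a dualizable $B_k$-module [HA, Remark 4.8.4.8].

It remains to apply Theorem A(b) with $m=1$.

*The maps $\theta_k$ for $k\le n$.* These functors are monoidal. By (i) and (iii), $\theta_k$ is strongly continuous exactly when the unit of $Z_{n-k}(A)$ is atomic. In that case the projection formulas hold on generators of $B_k$ by (iii), and hence everywhere.

*The map $\theta_{n+1}$.* By (i) and (iii), the bar construction for $A^\vee\otimes_{B_n}A$ has strongly continuous transition functors. So the images of $\underline{\mathrm{Hom}}(x,-)\boxtimes y$ are atomic generators. The functor $\theta_{n+1}$ sends them to $\underline{\mathrm{Hom}}(x,y)$. The atomic objects of $\mathcal V$ are the dualizable ones. Thus $\theta_{n+1}$ is strongly continuous exactly when all $\underline{\mathrm{Hom}}(x,y)$ are dualizable. ∎

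**Proof of Theorem C(2).** Let $R$ be a commutative algebra in $\mathcal V$, and let $A=\mathrm{Mod}_R(\mathcal V)$. This category is rigidly generated by its unit, so it is $(n+1)$-dualizable.

The functor $R\mapsto\mathrm{Mod}_R$ preserves colimits of commutative algebras [HA, §4.8.5]. Hence
$$B_k\simeq\mathrm{Mod}_{S^{k-1}\otimes R},\qquad Z_k(A)\simeq\mathrm{Mod}_{R\otimes_{S^{k-1}\otimes R}R}=\mathrm{Mod}_{S^k\otimes R},$$
and the unit of $Z_k(A)$ corresponds to the module $R$. Atomic modules are the dualizable ones. So this unit is atomic exactly when $R$ satisfies $(L_{k+1})$. Moreover, $\underline{\mathrm{Hom}}(1_A,1_A)=R$ is dualizable exactly when $R$ satisfies $(L_0)$.

By the preceding proof, for $0\le k\le n+1$ the map $\theta_k$ has a right adjoint exactly when $R$ satisfies $(L_{n+1-k})$. Choose $R$ by Theorem C(1). ∎
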